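\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\oV}{\overline V}
\newcommand{\tX}{\widetilde X}
\newcommand{\tW}{\widetilde W}
\newcommand{\tu}{\widetilde u}
\newcommand{\hth}{\widehat\theta}
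\newcommand{\hA}{\widehat A}
\newcommand{\hr}{\widehat\varrho}
\newcommand{\ho}{\widehat\omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\nt}{\lfloor nt\rfloor}
\newcommand{\OP}{O_{\PP}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\distr}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Asymptotic behavior of CLS estimators for critical indecomposable
multi-type Galton--Watson processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit distributions of the conditional least squares (CLS)
estimators of the offspring mean matrix and of its spectral radius for every
critical indecomposable Galton--Watson process with immigration for which the
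second moments are finite and the estimators exist. The number of types and the
period are arbitrary, the immigration mean may be known or unknown, and all
degenerate cases are included. We determine when the CLS estimator is
consistent, and we show that the error in the spectral radius is always
$\OP(1/n)$.
\end{abstract}

\section{Introduction}

As far as we know, limit theorems for CLS estimators of the offspring means of
critical Galton--Watson processes with immigration have been confined to one or
two types. The single-type theory is due to Wei and Winnicki \cite{WW,WW2}.
Isp\'any, K\"ormendi and Pap \cite{IKP} treated two types with a doubly
symmetric mean matrix. Barczy, Isp\'any and Pap \cite{BIP} treated unstable
INAR(2) models, which are special two-type processes; see \cite{BIP0} for the
nonprimitive case. The result closest to ours is that of K\"ormendi and Pap
\cite{KP} on general positively regular two-type processes with known
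immigration mean. They found a degenerate case in which the estimator of the
mean matrix is inconsistent, and they obtained the limit law of its spectral
radius outside this case. K\"ormendi \cite{Kor} also considered two types with
unknown immigration mean. The papers \cite{IKP,BIP,KP} assume eighth moments, as
does the recent work of Lu and Isp\'any \cite{LI} on weighted estimators for
INAR(2) models. In \cite{KP} it is suggested that fewer moments should suffice.

We treat any number of types and any irreducible mean matrix, under second
moments and with no nondegeneracy hypothesis; see Theorems \ref{main} and
\ref{radius}. In the nondegenerate case the immigration needs only a finite
mean (Theorem \ref{first}). In particular, the main theorem of \cite{IKP} holds
with second moments in place of eighth moments (Corollary \ref{symmetric}).

For comparison, consider one type, with offspring mean $1$, offspring variance
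$\sigma^2$ and immigration mean $a>0$. The processes $n^{-1}X_{\nt}$ converge to
the solution of
\begin{equation}\label{CIR}
\dd\cY_t=a\,\dd t+\sigma\sqrt{\cY_t^+}\,\dd W_t,\qquad \cY_0=0,
\end{equation}
see \cite{WW}. When $a$ is known, $n$ times the error of the CLS estimator of
the offspring mean converges in distribution to
$\int_0^1\cY_t\,\dd(\cY_t-at)/\int_0^1\cY_t^2\,\dd t$. With several types, the
estimated spectral radius can have other limits. In the positively regular case
they form a family with one extra parameter $\kappa\in[0,1]$ (Corollary
\ref{primitive}). In the periodic case the limit is a maximum of several such
ratios (Corollary \ref{periodic}).

The functional limit theorem for the process itself is known for any number of
types, see Isp\'any and Pap \cite{IP2} and Danka and Pap \cite{DP}. Like these
papers and \cite{IKP,KP}, we use the convergence theorem of \cite{IP} for random
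step processes. Truncating the offspring variables to check a Lindeberg
condition is also an idea from this line of work. Sorting regressors by their
order of growth goes back to Chan and Wei \cite{CW} and to Sims, Stock and
Watson \cite{SSW} for linear autoregressions. We replace the high moment
estimates of \cite{IKP,KP} by an averaging lemma that needs only uniform
integrability. To locate the eigenvalues of an inconsistent estimator, we use
subspaces that it leaves invariant exactly or asymptotically.

Section \ref{sec:pre} introduces the model and Section \ref{sec:main} states the
results. Section \ref{sec:proof} reduces them to two joint limit theorems, which
are proved in Sections \ref{sec:joint} and \ref{sec:joint1}. The appendices deal
with existence of the estimators, moments, perturbation of eigenvalues and
convergence of step processes.

\section{Preliminaries on $d$-type Galton--Watson models with immigration}
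\label{sec:pre}

Let $X_0=0\in\ZZ_+^d$ and
\[
X_k=\sum_{i=1}^d\sum_{j=1}^{X_{k-1,i}}\xi_{k,j,i}+\ve_k,\qquad k\ge1 .
\]
The $\ZZ_+^d$-valued vectors $\xi_{k,j,i}$ and $\ve_k$ are independent. The law
of $\xi_{k,j,i}$ depends only on $i$, and the $\ve_k$ are identically
distributed. Let $\cF_k$ be generated by those with first index at most $k$.
Unless stated otherwise, we assume
\begin{equation}\label{mom}
\EE\|\xi_{1,1,i}\|^2<\infty\quad(1\le i\le d),\qquad \EE\|\ve_1\|^2<\infty .
\end{equation}
Let $A$ be the matrix with columns $\EE\xi_{1,1,i}$, and let $b:=\EE\ve_1$.
\emph{Throughout, $b\ne0$ and $A$ is irreducible with spectral radius $1$.} That
is, the process is indecomposable and critical.

Write $V_i$ and $V_\ve$ for the covariance matrices of $\xi_{1,1,i}$ and
$\ve_1$, and put $V(x):=\sum_ix_iV_i$. Let $R_\xi$ be the sum of the ranges of
the $V_i$, and let $R_\ve$ be the range of $V_\ve$. If all coordinates of $x$
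are positive, then $V(x)$ has range $R_\xi$. We have
\begin{equation}\label{rec}
X_k=AX_{k-1}+b+M_k,\qquad M_k=N_k+e_k,
\end{equation}
where
\[
N_k:=\sum_{i=1}^d\sum_{j=1}^{X_{k-1,i}}(\xi_{k,j,i}-\EE\xi_{1,1,i})\in R_\xi,
\qquad e_k:=\ve_k-b\in R_\ve\qquad\text{a.s.}
\]
Given $\cF_{k-1}$, the vectors $N_k$ and $e_k$ are independent and centered,
with covariance matrices $V(X_{k-1})$ and $V_\ve$.

We use the following facts from Perron--Frobenius theory (see
\cite[Section 2]{DP}). Let $h$ be the period of $A$; the case $h=1$ is the
positively regular one. The types split into classes $C_c$,
$c\in\ZZ_h:=\ZZ/h\ZZ$, such that parents in $C_c$ have offspring only in
$C_{c+1}$. There are positive vectors with $Au=u$, $A^\top v=v$ and
$\langle u,v\rangle=h$. Let $u^c,v^c$ be obtained from $u,v$ by setting the
coordinates outside $C_c$ to zero. Then $Au^c=u^{c+1}$, $A^\top v^{c+1}=v^c$ and
$\langle u^c,v^c\rangle=1$. The eigenvalues of modulus one are
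$\omega_j=\exp(2\pi\mathrm ij/h)$, $0\le j<h$. They are algebraically simple,
with right and left eigenvectors
\[
u_{(j)}:=\sum_c\omega_j^{-c}u^c,\qquad v_{(j)}:=\frac1h\sum_c\omega_j^{c}v^c,
\qquad v_{(j)}^\top u_{(j)}=1 .
\]
Put
\[
\Pi_k:=\sum_cu^{c+k}(v^c)^\top\quad(k\in\ZZ),\qquad Q_k:=A^k-\Pi_k\quad(k\ge0).
\]
Then $\Pi_0$ is the spectral projection for the eigenvalues $\omega_j$. The
sequence $\Pi_k$ is $h$-periodic, $\Pi_k\Pi_l=\Pi_{k+l}$, $A\Pi_k=\Pi_{k+1}$ and
$Q_k=A^kQ_0$. All these matrices are polynomials in $A$. Moreover,
$\|Q_k\|\le C\lambda^k$ for some $\lambda\in(0,1)$. Here and below $C$ denotes a
constant that may change from line to line.

Finally, set
\[
\oV:=V(u),\qquad a:=\langle v,b\rangle/h>0,\qquad
\sigma^2:=\langle\oV v,v\rangle/h,
\]
so that $h^{-1}\sum_{r\in\ZZ_h}\Pi_rb=au$. For $i\in C_c$, the matrix $V_i$ is
supported on $C_{c+1}\times C_{c+1}$. Hence
$\Pi_jV_iv=\langle V_iv,v\rangle u^{c+1+j}$, and
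\begin{equation}\label{dich}
\Span\{\Pi_jR_\xi:j\in\ZZ\}=
\begin{cases}\Pi_0\RR^d&\text{if }\sigma>0,\\ \{0\}&\text{if }\sigma=0.\end{cases}
\end{equation}

\section{Main results}\label{sec:main}

If $b$ is known, put $q:=d$, $\theta:=A$ and $\tX_k:=X_k$. If $b$ is unknown,
put $q:=d+1$, $\theta:=[A\ \,b]$ and $\tX_k:=(X_k^\top,1)^\top$. We identify
$\RR^d$ with the span of the first $d$ coordinates of $\RR^q$. The CLS estimator
$\hth_n$ minimizes $\sum_{k=1}^n\|X_k-AX_{k-1}-b\|^2$ over
$\theta\in\RR^{d\times q}$. We say that it \emph{exists} if the minimizer is
unique. This happens exactly when the last matrix in the following formula is
invertible, and then
\begin{equation}\label{CLS}
\hth_n-\theta=\sum_{k=1}^nM_k\tX_{k-1}^\top
\Bigl(\sum_{k=1}^n\tX_{k-1}\tX_{k-1}^\top\Bigr)^{-1}.
\end{equation}
Let $\hA_n$ consist of the first $d$ columns of $\hth_n$, and let $\hr_n$ be its
spectral radius. Existence will turn out to be governed by the condition
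\begin{equation}\tag{I}\label{I}
\Span\{A^jR_\xi,\ A^jR_\ve,\ A^jb:\ j\ge0\}=\RR^d .
\end{equation}

The rate of convergence depends on the direction. Put
\[
\mu:=\sum_{j\ge0}Q_jb,\qquad p_k:=\mu+\sum_{j=0}^{k-1}(\Pi_jb-au),
\]
and append a last coordinate $1$ to $p_k$ if $b$ is unknown. The sequence $p_k$
is $h$-periodic. With $j$ running over $\ZZ_+$, define
\begin{align*}
E_2&:=\Span\{u,\ \Pi_jR_\xi\},\\
E_1&:=E_2+\Span\{Q_jR_\xi,\ \Pi_jR_\ve\},\\
E_0&:=E_1+\Span\{Q_jR_\ve,\ p_j\}.
\end{align*}
Let $P_2,P_1,P_0,P_*$ be the orthogonal projections of $\RR^q$ onto $E_2$,
$E_1\cap E_2^\perp$, $E_0\cap E_1^\perp$ and $E_0^\perp$, respectively. Some of
them may be zero. The sequence $P_i\tX_k$ has order $k^{i/2}$, while
$P_*\tX_k$ equals the deterministic, exponentially small vector
$\tau_k:=-P_*Q_k\mu$; see \eqref{deco}. Put
\[
D_n:=nP_2+n^{1/2}P_1+P_0,\qquad K_j:=[P_1Q_j\ \ P_0Q_j]\in\RR^{q\times2d},
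\qquad H:=\sum_{k\ge0}\tau_k\tau_k^\top .
\]

Next we construct the limits. For $r,c\in\ZZ_h$, let $W^{r,c}$ and $W_\ve^r$ be
standard Wiener processes in $\RR^d$, and let $\tW^r$ be standard Wiener
processes in $\RR^{2d\times q}$. They are independent of each other and of
$\cF_\infty$. Let $(\cM^r)_{r\in\ZZ_h}$ be the solution, starting from zero, of
\begin{equation}\label{SDE}
\dd\cM_t^r=h^{-1/2}\sum_c\sqrt{(\cY_t^c)^+}\,V(u^{c+r})^{1/2}\,\dd W_t^{r,c},
\qquad \cY_t^c:=at+\sum_r\langle v^{c+r+1},\cM_t^r\rangle .
\end{equation}
Since $V(u^{c+r})$ is supported on $C_{c+r+1}\times C_{c+r+1}$, we have
\[
\dd\cY^c_t=a\,\dd t+\sqrt{(\cY^c_t)^+}\,\dd\beta^c_t,\qquad
\beta^c:=h^{-1/2}\sum_rv^\top V(u^{c+r})^{1/2}W^{r,c}.
\]
The $\beta^c$ are independent Wiener processes with variance parameter
$\sigma^2$. By the Yamada--Watanabe theorem, these scalar equations, and hence
\eqref{SDE}, have a pathwise unique strong solution for every initial value.
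Started from zero, the $\cY^c$ are independent copies of the nonnegative process
\eqref{CIR}. Define
\begin{gather*}
\cX_t:=\sum_c\cY^c_tu^c=tau+\sum_r\Pi_{-r-1}\cM^r_t,\qquad
\cE^r_t:=h^{-1/2}V_\ve^{1/2}W^r_{\ve,t},\qquad
\cB_t:=\sum_r\Pi_{-r-1}\cE^r_t,\\
\cS_r(t):=\Pi_r\cX_t+P_1\Pi_r\cB_t+P_0p_r,\qquad
\Gamma_r(t):=\diag\bigl(V((\Pi_r\cX_t)^+),V_\ve\bigr),\\
\Phi_r(t):=\sum_{j\ge0}K_j\Gamma_{r-j-1}(t)K_j^\top ,
\end{gather*}
where the positive part is taken coordinatewise. Then let
\begin{align}
\cG_t&:=\frac1h\sum_r\int_0^t\bigl(\cS_r(s)\cS_r(s)^\top+\Phi_r(s)\bigr)\dd s,
\label{G}\\
\begin{bmatrix}\cL_t\\ \cL'_t\end{bmatrix}
&:=\sum_r\int_0^t\begin{bmatrix}\dd\cM^r_s\\ \dd\cE^r_s\end{bmatrix}\cS_r(s)^\top
+h^{-1/2}\sum_r\int_0^t\Gamma_r(s)^{1/2}\,\dd\tW^r_s\,\Phi_r(s)^{1/2}.\label{L}
\end{align}
Almost surely, $\cG_t$ has range $E_0$ for all $t>0$ (Lemma \ref{posdef}). With
$\dagger$ denoting the Moore--Penrose inverse, put
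\[
\Theta:=\cL_1\cG_1^\dagger,\qquad \Theta':=\cL'_1\cG_1^\dagger,\qquad
\Theta_*:=\sum_{k\ge0}(M_{k+1}-\Theta P_0\tX_k)\tau_k^\top H^\dagger .
\]
All limits below are taken as $n\to\infty$.

\begin{Thm}\label{main}
Assume \eqref{mom}. If \eqref{I} fails, then almost surely $\hth_n$ exists for
no $n$. If \eqref{I} holds, then $\hth_n$ exists with probability tending to
one, and
\begin{equation}\label{maineq}
(\hth_n-\theta)(D_n+P_*)\distr\Theta+\Theta_* .
\end{equation}
Jointly with this, $n^{1/2}y^\top(\hth_n-\theta)D_n\distr y^\top\Theta'$ for
$y\in\RR^d$ orthogonal to $R_\xi$.
\end{Thm}

\begin{Thm}\label{radius}
Assume \eqref{mom} and \eqref{I}. The eigenvalues of $\hA_n$, counted with
multiplicity, converge in probability to those of $A$. Moreover,
\begin{equation}\label{rho}
n(\hr_n-1)\distr\max_{0\le j<h}\re(\overline{\omega}_j\zeta_j),\qquad
\zeta_j:=v_{(j)}^\top(\Theta P_2+\Theta'P_1)u_{(j)} .
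\end{equation}
Suppose in addition that $\sigma=0$ and $\Pi_0R_\ve\subset\RR u$; the inclusion
is automatic if $h=1$. Put $\zeta:=h^{-1}v^\top\Theta'u$. Then
$n^{3/2}(\hr_n-1)$ converges in distribution to $\zeta$ if $h=1$, and to
$\zeta^+$ if $h\ge2$.
\end{Thm}

We call the process \emph{nondegenerate} if
\begin{equation}\tag{N}\label{N}
\Span\{u,\ A^jR_\xi:\ j\ge0\}=\RR^d .
\end{equation}
This holds, for example, if $\oV$ is invertible. It implies \eqref{I}, and also
\begin{equation}\label{Ncons}
E_2=\Pi_0\RR^d,\qquad E_1=\RR^d,\qquad E_0=\RR^q,\qquad P_1\Pi_j=0,\qquad
P_0Q_j=0 .
\end{equation}
Under \eqref{N}, therefore, $\Theta_*=0$, and $\Theta$ and the $\zeta_j$ do not
depend on $V_\ve$.

\begin{Thm}\label{first}
Assume \eqref{N}, $\EE\|\xi_{1,1,i}\|^2<\infty$ for all $i$, and
$\EE\|\ve_1\|<\infty$. Then $\hth_n$ exists with probability tending to one, and
\eqref{maineq} and \eqref{rho} hold, the limits being computed with $V_\ve=0$.
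\end{Thm}

These are exactly the moments that appear in the limit laws.

\begin{Cor}\label{consistent}
Assume \eqref{mom} and \eqref{I}. Then $\hth_n\stoch\theta$ if and only if
$E_1=\RR^q$ or $\oV=0$.
\end{Cor}

For $h=1$, write $\cY:=\cY^0$ and $I_l:=\int_0^1\cY_t^l\,\dd t$, and put
\begin{gather*}
\Sigma:=\sum_{j\ge0}P_1Q_j\oV Q_j^\top P_1,\qquad
\Omega:=\sum_{j\ge0}P_0Q_jV_\ve Q_j^\top P_0,\\
m:=P_0p_0,\qquad \kappa:=m^\top(\Omega+mm^\top)^\dagger m .
\end{gather*}

\begin{Cor}\label{primitive}
Assume $h=1$, \eqref{mom} and \eqref{I}. Then $\kappa\in[0,1]$, and $\kappa=1$
if $b$ is unknown. We have
\begin{align}
n^{1/2}(\hth_n-\theta)P_1&\distr
\frac1{I_1}\,\oV^{1/2}\int_0^1\cY_t\,\dd\tW_t\;(\Sigma^\dagger)^{1/2},
\label{prim1}\\
n(\hr_n-1)&\distr
\frac{\int_0^1\cY_t\,\dd(\cY_t-at)-\kappa I_1(\cY_1-a)
+\sigma\sqrt{\kappa(1-\kappa)}\,I_1^{3/2}Z}{I_2-\kappa I_1^2}.\label{prim2}
\end{align}
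Here $\tW$ is a standard Wiener process in $\RR^{d\times q}$ and $Z$ is standard
normal, each independent of $\cY$. If $\sigma=0$, then
\begin{equation}\label{prim3}
n^{3/2}(\hr_n-1)\distr
\cN\Bigl(0,\frac{12\langle V_\ve v,v\rangle}{(4-3\kappa)a^2}\Bigr).
\end{equation}
\end{Cor}

\begin{Cor}\label{periodic}
Under the assumptions of Theorem \ref{first}, with $b$ known and
$\cZ^j:=h^{-1}\sum_c\omega_j^c\cY^c$,
\[
n(\hr_n-1)\distr\max_{0\le j<h}
\frac{\re\int_0^1\overline{\cZ^j_t}\,\dd(\cZ^j_t-\EE\cZ^j_t)}
{\int_0^1|\cZ^j_t|^2\,\dd t}.
\]
\end{Cor}

Finally, consider the model of \cite{IKP}. There $d=2$, $b$ is known, and
$A=\bigl[\begin{smallmatrix}\alpha&\beta\\ \beta&\alpha\end{smallmatrix}\bigr]$
with $\alpha,\beta>0$ and $\alpha+\beta=1$. Take $v=\one:=(1,1)^\top$,
$u=\frac12\one$ and $\tu:=(1,-1)^\top$. Minimizing over doubly symmetric
matrices gives estimators $\check\varrho_n$ of $\alpha+\beta$ and
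$\check\delta_n$ of $\delta:=\alpha-\beta$. They equal
\[
\frac{\sum_{k=1}^n\langle y,X_k-b\rangle\langle y,X_{k-1}\rangle}
{\sum_{k=1}^n\langle y,X_{k-1}\rangle^2}
\]
with $y=\one$ and $y=\tu$, respectively.

\begin{Cor}\label{symmetric}
In this model, the following statements hold under \eqref{mom}.
\begin{enumerate}
\item[\rm(i)] $n(\check\varrho_n-1)\distr I_2^{-1}\int_0^1\cY_t\,\dd(\cY_t-at)$.
If $\sigma=0$, then
$n^{3/2}(\check\varrho_n-1)\distr\cN(0,3\langle V_\ve\one,\one\rangle/a^2)$.
\item[\rm(ii)] If $\langle\oV\tu,\tu\rangle>0$, then
$n^{1/2}(\check\delta_n-\delta)\distr2\sqrt{\alpha\beta}\,I_1^{-1}
\int_0^1\cY_t\,\dd\tW_t$, where $\tW$ is a real standard Wiener process
independent of $\cY$.
\item[\rm(iii)] If $\langle\oV\tu,\tu\rangle=0$ and
$\EE\langle\tu,\ve_1\rangle^2>0$, then $n^{1/2}(\check\delta_n-\delta)\distr
\cN(0,\langle V_\ve\tu,\tu\rangle/\EE\langle\tu,\ve_1\rangle^2)$.
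\end{enumerate}
\end{Cor}

The estimators of $\alpha$ and $\beta$ are
$(\check\varrho_n\pm\check\delta_n)/2$, so this is \cite[Theorem 3.1]{IKP} under
second moments.

\begin{Rem}
Let $d=2$, $h=1$, and let $b$ be known. Then \eqref{N} is the nondegeneracy
condition of \cite[Theorem 3.1]{KP}. Under it $\kappa=0$, and \eqref{prim1} and
\eqref{prim2} reduce to the limits found there. In their degenerate case,
$\Theta P_0$ agrees with their limit, except that the integrand of the
stochastic integral in their term $\mathcal I_4$ (arXiv version) comes out as
$\cY_t^{1/2}$ rather than $\cY_t$. In that case $\hA_n$ is inconsistent, yet
\eqref{prim2} still holds.

Intermediate values of $\kappa$ do occur. If each individual has offspring
$(0,0)$ or $(1,1)$ with probability $1/2$ each, and $\ve_{1,1}-\ve_{1,2}$ is not
a.s.\ zero, then
$\kappa=(\EE(\ve_{1,1}-\ve_{1,2}))^2/\EE(\ve_{1,1}-\ve_{1,2})^2$.
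\end{Rem}

\begin{Rem}
Consider a zero start INAR($p$) process with coefficients
$\alpha_1+\dots+\alpha_p=1$, where $0<\alpha_p<1$. The vector of its last $p$
values is a $p$-type process whose mean matrix is an irreducible companion
matrix. Here $R_\xi$ is spanned by the first unit vector, which is cyclic for
$A$, so \eqref{N} holds. The first row of $\hA_n$ is the usual CLS estimator of
$(\alpha_1,\dots,\alpha_p)$. Thus Theorem \ref{first} gives its limit law for
every $p$, provided the innovations have a finite positive mean.
\end{Rem}

\begin{Rem}
We make no claim about reducible mean matrices. For these, the process itself
has different growth rates and different limits; see Barczy and Bezd\'any
\cite{BB}.
\end{Rem}

\section{Proof of the main results}\label{sec:proof}

Iterating \eqref{rec} and using $A^j=\Pi_j+Q_j$, we obtain
\begin{equation}\label{deco}
\tX_k=X_k^{(2)}+X_k^{(1)}+X_k^{(0)}-Q_k\mu,
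\end{equation}
where
\begin{gather*}
X_k^{(2)}:=kau+\sum_{j=1}^k\Pi_{k-j}N_j,\qquad
X_k^{(1)}:=\sum_{j=1}^k(\Pi_{k-j}e_j+Q_{k-j}N_j),\\
X_k^{(0)}:=p_k+\sum_{j=1}^kQ_{k-j}e_j .
\end{gather*}
Almost surely $X_k^{(i)}\in E_i$. Hence $\tX_k=D_nz_{n,k}+\tau_k$ with
$z_{n,k}:=D_n^\dagger\tX_k$. Put
\begin{gather*}
G_n(t):=\frac1n\sum_{k=1}^{\nt}z_{n,k-1}z_{n,k-1}^\top,\\
L_n(t):=\frac1n\sum_{k=1}^{\nt}N_kz_{n,k-1}^\top,\qquad
L'_n(t):=\frac1{\sqrt n}\sum_{k=1}^{\nt}e_kz_{n,k-1}^\top .
\end{gather*}
We omit the argument when $t=1$. The results of Section \ref{sec:main} rest on
the next two theorems.

\begin{Thm}\label{joint}
Assume \eqref{mom}. For every $t>0$ and every $\cF_\infty$-measurable random
vector $\chi$,
\[
(G_n(t),L_n(t),L'_n(t),\chi)\distr(\cG_t,\cL_t,\cL'_t,\chi).
\]
\end{Thm}

\begin{Thm}\label{joint1}
Under the assumptions of Theorem \ref{first},
$(G_n,L_n,n^{-1/2}L'_n)\distr(\cG_1,\cL_1,0)$, where the limit is computed with
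$V_\ve=0$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is part of Lemma \ref{exist}. Assume \eqref{I}, and put
\[
C_n:=\sum_{k<n}z_{n,k}\tau_k^\top,\qquad H_n:=\sum_{k<n}\tau_k\tau_k^\top,\qquad
B_n:=\sum_{k<n}M_{k+1}\tau_k^\top .
\]
We have $\EE\|\tX_k\|=O(k+1)$, $\|\tau_k\|\le C\lambda^k$ and
$D_n^\dagger\to P_0$. So, almost surely,
\begin{equation}\label{CB}
C_n\to\sum_{k\ge0}P_0\tX_k\tau_k^\top,\qquad
B_n\to\sum_{k\ge0}M_{k+1}\tau_k^\top .
\end{equation}
Also $H_n\to H$, which is positive definite on $E_0^\perp$ by Lemma \ref{exist}.
With respect to $E_0\oplus E_0^\perp$, the Gram matrix of the regressors
$(z_{n,k},\tau_k)$ has blocks $nG_n$, $C_n$, $C_n^\top$ and $H_n$. The Schur
complement of $H_n$, divided by $n$, is $G_n+\OP(n^{-1})$. By Theorem
\ref{joint} and Lemma \ref{posdef}, it is invertible on $E_0$ with probability
tending to one. This proves existence.

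For $\Delta_n:=\hth_n-\theta$, the normal equations read
\begin{equation}\label{normal}
\Delta_nD_nG_n+n^{-1}\Delta_nP_*C_n^\top=L_n+n^{-1/2}L'_n,\qquad
\Delta_nD_nC_n+\Delta_nP_*H_n=B_n .
\end{equation}
Split $\Delta_n=\Delta_n^\xi+\Delta_n^\ve$ by writing $M_k=N_k+e_k$ in
\eqref{CLS}. The ranges of the two parts lie in $R_\xi$ and $R_\ve$, and each
part satisfies \eqref{normal} with the corresponding right-hand sides.
Eliminating the $P_*$-component gives
\begin{equation}\label{parts}
\Delta_n^\xi D_n=L_nG_n^\dagger+\OP(n^{-1}),\qquad
n^{1/2}\Delta_n^\ve D_n=L'_nG_n^\dagger+\OP(n^{-1/2}).
\end{equation}
Apply Theorem \ref{joint}, with $\chi$ consisting of the limits in \eqref{CB}.
The two matrices in \eqref{parts} converge jointly to $\Theta$ and $\Theta'$.
Jointly with them,
$\Delta_nP_*=(B_n-\Delta_nD_nC_n)H_n^\dagger\distr\Theta_*$. This proves
\eqref{maineq}. The last assertion follows because $y^\top\Delta_n^\xi=0$ for
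$y\perp R_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
We regard $\Delta_n,\Delta_n^\xi,\Delta_n^\ve$ as maps on $\RR^d$, and we
complexify subspaces where necessary. Put
$F:=E_1+\Span\{Q_jR_\ve\}\subset E_0\cap\RR^d$. Both $E_1$ and $F$ are
$A$-invariant, and $R_\xi\subset E_1$, $R_\ve\subset F$. So the range of
$\Delta_n$ lies in $F$. Consequently $F$ is $\hA_n$-invariant, and $\hA_n$ and
$A$ induce the same map on $\RR^d/F$. It remains to study $\hA_n$ on $F$.

By \eqref{parts}, the restrictions of $\Delta_n^\xi$ and $\Delta_n^\ve$ have the
following orders in probability:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &\text{on }E_2&\text{on }E_1&\text{on }F\\ \hline
\Delta_n^\xi&n^{-1}&n^{-1/2}&1\\
\Delta_n^\ve&n^{-3/2}&n^{-1}&n^{-1/2}
\end{array}
\end{equation}
Write $F=E_1\oplus F'$ with $F'\subset\ker\Pi_0$. Let $J_n:F\to F$ be the
identity on $E_1$ and multiplication by $n^{-1/4}$ on $F'$. Since $E_1$ is
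$A$-invariant, $J_n^{-1}AJ_n$ converges to the block diagonal part $A_\infty$ of
$A|_F$, which has the same characteristic polynomial as $A|_F$. By
\eqref{table},
\[
\Delta_n^\xi J_n=\OP(n^{-1/4}),\qquad \Delta_n^\ve J_n=\OP(n^{-3/4}).
\]
As $R_\xi\subset E_1$, it follows that
\[
\widetilde\Delta_n:=J_n^{-1}\Delta_nJ_n
=\Delta_n^\xi J_n+J_n^{-1}\Delta_n^\ve J_n=\OP(n^{-1/4}).
\]
Thus $\hA_n|_F$ is similar to a matrix that tends to $A_\infty$ in probability.
This proves the convergence of the eigenvalues. Let $\ho_{n,j}$ be the
eigenvalue of $\hA_n$ nearest to $\omega_j$. Then $\hr_n=\max_j|\ho_{n,j}|$ with
probability tending to one.

Suppose first that $u_{(j)}\notin F$. The projection $u_{(j)}v_{(j)}^\top$ is a
polynomial in $A$, so it maps $F$ into $F$. Hence $v_{(j)}^\top$ vanishes on
$F$, and $\omega_j$ is an eigenvalue of the map on $\RR^d/F$. Therefore
$\ho_{n,j}=\omega_j$. Also $\zeta_j=0$, since $\Theta$ and $\Theta'$ have range
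in $F$.

Now suppose that $u_{(j)}\in F$. Then $u_{(j)}\in\Pi_0F\subset E_1$, and
$v_{(j)}^\top$ vanishes on $F'$. So $J_nu_{(j)}=u_{(j)}$ and
$v_{(j)}^\top J_n=v_{(j)}^\top$ on $F$. Lemma \ref{perturb} gives
\begin{equation}\label{expand}
\ho_{n,j}-\omega_j=v_{(j)}^\top\Delta_nu_{(j)}
+\OP\bigl(\|v_{(j)}^\top\widetilde\Delta_n\|\,\|\widetilde\Delta_nu_{(j)}\|\bigr).
\end{equation}
We distinguish two cases.

If $\sigma>0$, then $u_{(j)}\in E_2$ by \eqref{dich}, so
$\widetilde\Delta_nu_{(j)}=\OP(n^{-1})$. The remainder in \eqref{expand} is
$\OP(n^{-5/4})$. Hence
$n(\ho_{n,j}-\omega_j)\distr v_{(j)}^\top\Theta u_{(j)}=\zeta_j$.

If $\sigma=0$, then $v_{(j)}^\top\Delta_n^\xi=0$ and $v_{(j)}^\top\Theta=0$ by
\eqref{dich}. So $v_{(j)}^\top\widetilde\Delta_n=v_{(j)}^\top\Delta_n^\ve
J_n=\OP(n^{-3/4})$, while $\widetilde\Delta_nu_{(j)}=\OP(n^{-1/2})$. The
remainder is again $\OP(n^{-5/4})$, and
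\[
nv_{(j)}^\top\Delta_nu_{(j)}
=v_{(j)}^\top(n^{1/2}\Delta_n^\ve D_n)(n^{-1/2}P_2+P_1)u_{(j)}\distr\zeta_j .
\]

These convergences hold jointly in $j$. Since
$|\omega_j+x|=1+\re(\overline\omega_jx)+O(|x|^2)$, we obtain \eqref{rho}.

Finally, let $\sigma=0$ and $\Pi_0R_\ve\subset\RR u$. Then $\Pi_0F=\RR u$, so
$\ho_{n,j}=\omega_j$ for $j\ne0$. For $j=0$ we have
$\widetilde\Delta_nu=\OP(n^{-1})$, and the remainder in \eqref{expand} is
$\OP(n^{-7/4})$. Hence $n^{3/2}(\ho_{n,0}-1)\distr\zeta$, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Here $P_*=0$, so $\Delta_nD_n=(L_n+n^{-1/2}L'_n)G_n^{-1}\distr\Theta$ by Theorem
\ref{joint1} and Lemma \ref{posdef}. By \eqref{Ncons},
$\hA_n-A=\OP(n^{-1/2})$ and $n(\hA_n-A)u_{(j)}\distr\Theta u_{(j)}$, jointly in
$j$. Lemma \ref{perturb}, applied with $B=B'=A$, now gives \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consistent}]
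If $E_1=\RR^q$, then $P_0=P_*=0$, and \eqref{maineq} gives consistency. If
$\oV=0$, then $\Theta=0$ and $A$ has integer entries. An irreducible nonnegative
integer matrix with spectral radius one is a permutation matrix. So $Q_k=0$ and
$H=0$, whence $P_*=0$ by Lemma \ref{exist}. Again \eqref{maineq} gives
consistency.

Now let $\oV\ne0$ and $E_1\ne\RR^q$. We first show that $P_0\ne0$. Otherwise
$p_0\in E_1$, which forces $q=d$ and $\mu\in E_1$. Then $Q_k\mu=A^k\mu\in E_1$
for all $k$. So $H=0$ and $P_*=0$, contradicting $E_1\ne\RR^q$.

Suppose that $\hth_n$ is consistent. The proof of \eqref{parts}, with $\nt$
observations, shows that
$(\hth_{\nt}-\theta)P_0\distr\cL_t\cG_t^\dagger P_0$. Hence the continuous
process $\cL_t\cG_t^\dagger P_0$, $t>0$, vanishes almost surely. As
$\cG_t^\dagger$ is continuously differentiable on $(0,\infty)$, the sum of the
quadratic variations of the entries of this process has density
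\[
\frac1h\sum_r\tr V(\Pi_r\cX_t)\,
\tr\bigl(P_0\cG_t^\dagger(\cS_r(t)\cS_r(t)^\top+\Phi_r(t))\cG_t^\dagger P_0\bigr).
\]
For almost every $t$, all $\cY^c_t$ are positive (see the proof of Lemma
\ref{posdef}), and then $\tr V(\Pi_r\cX_t)>0$. So the second trace vanishes for
all $r$ and almost every $t$. By \eqref{G}, this means that
$\tr(P_0\cG_t^\dagger P_0)$ has zero derivative. But
$\tr(P_0\cG_t^\dagger P_0)\ge\|\cG_t\|^{-1}\to\infty$ as $t\downarrow0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{primitive}]
For $h=1$ we have $E_2=\RR u$, $\cS_0(t)=\cY_tu+m$ and
$\Phi_0(t)=\cY_t\Sigma+\Omega$. With $\cM:=\cM^0$, and with $\tW$ denoting the
first $d$ rows of $\tW^0$,
\begin{align*}
\cG_1&=I_2uu^\top+I_1(um^\top+mu^\top)+mm^\top+\Omega+I_1\Sigma,\\
\cL_1&=\int_0^1\dd\cM_t(\cY_tu+m)^\top
+\oV^{1/2}\int_0^1\dd\tW_t\,(\cY_t\Sigma^{1/2}+\cY_t^{1/2}\Omega^{1/2}).
\end{align*}
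Since $\cG_1$ commutes with $P_1$, we get \eqref{prim1}.

Put $f:=(\Omega+mm^\top)^\dagger m$. Then $\Omega f=(1-\kappa)m$, so
$f^\top\Omega f=\kappa(1-\kappa)$ and $\kappa\in[0,1]$. If $b$ is unknown, then
$m$ has last coordinate $1$ while the range of $\Omega$ lies in $\RR^d$. Hence
$\kappa=1$ in that case.

The vector $y:=u/\|u\|^2-I_1f$ satisfies $\cG_1y=(I_2-\kappa I_1^2)u$. In
particular $I_2-\kappa I_1^2>0$, by Lemma \ref{posdef}, and
\[
\Theta u=\frac{\cL_1y}{I_2-\kappa I_1^2},\qquad
\Theta'u=\frac{\cL'_1y}{I_2-\kappa I_1^2}.
\]
As $\langle v,\cM_t\rangle=\cY_t-at$,
\[
v^\top\cL_1y=\int_0^1\cY_t\,\dd(\cY_t-at)-\kappa I_1(\cY_1-a)
-I_1v^\top\oV^{1/2}\int_0^1\cY_t^{1/2}\,\dd\tW_t\,\Omega^{1/2}f .
\]
Given $\cY$, the last term is centered normal with variance
$\sigma^2\kappa(1-\kappa)I_1^3$. Thus \eqref{rho} gives \eqref{prim2}.

If $\sigma=0$, then $\cY_t=at$, so $\cS_0$, $\Phi_0$ and $y$ are deterministic.
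Therefore $v^\top\cL'_1y$ is centered normal with variance
$\langle V_\ve v,v\rangle\,y^\top\cG_1y$. Since
$y^\top\cG_1y=I_2-\kappa I_1^2=a^2(4-3\kappa)/12$, we obtain \eqref{prim3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{periodic}]
Here $\cS_r=\Pi_r\cX=\sum_j\omega_j^r\cZ^ju_{(j)}$ and $\Phi_rP_2=0$. For
$y:=P_2\overline{v_{(j)}}$ we have
$\cS_r^\top y=\overline\omega_j^{\,r}\,\overline{\cZ^j}$. Summing over $r$
gives
\[
\cG_1y=u_{(j)}\int_0^1|\cZ^j_t|^2\,\dd t,\qquad
\cL_1y=\sum_r\overline\omega_j^{\,r}\int_0^1\overline{\cZ^j_t}\,\dd\cM^r_t .
\]
Moreover, $\cZ^j-\EE\cZ^j=\sum_r\overline\omega_j^{\,r+1}v_{(j)}^\top\cM^r$.
Multiplying the identity $\Theta\cG_1y=\cL_1y$ by
$\overline\omega_jv_{(j)}^\top$ identifies $\re(\overline\omega_j\zeta_j)$ as
the stated ratio.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symmetric}]
If $y$ lies in the range of $P_i$, then
\[
\frac{\sum_{k=1}^n\langle y,M_k\rangle\langle y,X_{k-1}\rangle}
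{\sum_{k=1}^n\langle y,X_{k-1}\rangle^2}
=n^{-i/2}\,\frac{y^\top(L_n+n^{-1/2}L'_n)y}{y^\top G_ny}.
\]
The left side is $\check\varrho_n-1$ for $y=\one$, and $\check\delta_n-\delta$
for $y=\tu$. We apply Theorem \ref{joint}, which does not require \eqref{I}.

For (i), take $y=\one$ and $i=2$. Then $y^\top\cS_0=\cY$ and $\Phi_0y=0$. If
$\sigma=0$, then also $y^\top L_n=0$ and $\cY_t=at$. Both claims follow.

For (ii), take $y=\tu$ and $i=1$. Then $y^\top\cS_0=0$. Since
$\tu^\top Q_j=\delta^j\tu^\top$ and $1-\delta^2=4\alpha\beta$, we have
$y^\top\Phi_0(t)y=\langle\oV\tu,\tu\rangle\cY_t/(4\alpha\beta)$. This gives the
claim.

In (iii), $\langle\tu,\xi_{1,1,1}\rangle$ is almost surely equal to its mean
$\delta\in(-1,1)$. Being an integer, it is zero. So $\delta=0$ and $Q_j=0$ for
$j\ge1$. Now $y=\tu$ lies in the range of $P_0$, and $y^\top L_n=0$. Also
$y^\top\cG_1y=\EE\langle\tu,\ve_1\rangle^2$, and $y^\top\cL'_1y$ is centered
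normal with variance $\langle V_\ve\tu,\tu\rangle\,y^\top\cG_1y$.
\end{proof}

\section{Proof of Theorem \ref{joint}}\label{sec:joint}

Fix $T>0$. Throughout this section $k\le nT$ and $t\le T$, and congruences are
modulo $h$. Put
\begin{gather*}
w_{n,k}:=\begin{bmatrix}n^{-1/2}N_k\\ e_k\end{bmatrix},\qquad
\Gamma_{n,k}:=\EE(w_{n,k}w_{n,k}^\top\mid\cF_{k-1})=\diag(V(X_{k-1}/n),V_\ve),\\
\phi_{n,k}:=\sum_{j=0}^{k-1}K_jw_{n,k-j},\qquad
\begin{bmatrix}\cM^{n,r}_t\\ \cE^{n,r}_t\end{bmatrix}
:=\frac1{\sqrt n}\sum_{1\le k\le nt,\ k-1\equiv r}w_{n,k}.
\end{gather*}
By Lemma \ref{UI}, the family $\{\|w_{n,k}\|^2\}$ is uniformly integrable. So is
$\{\|\phi_{n,k}\|^2\}$, because
$\|\phi_{n,k}\|^2\le C\sum_j\lambda^j\|w_{n,k-j}\|^2$.

Define $\cX^n,\cB^n,\cS^n_r,\Gamma^n_r,\Phi^n_r$ by the formulas of Section
\ref{sec:main}, with $\cM^{n,r},\cE^{n,r}$ in place of $\cM^r,\cE^r$. By Doob's
inequality, these processes are $\OP(1)$ uniformly on $[0,T]$. Uniform
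integrability gives $\max_k\|w_{n,k}\|=\oP(\sqrt n)$. Hence their oscillations
over intervals of length $O(1/n)$ are uniformly $\oP(1)$.

We have $X_k^{(2)}=n\Pi_k\cX^n_{k/n}$. The strong law of large numbers along
residue classes gives $\max_k\|\sum_{j\le k}\Pi_{k-j}e_j\|=\oP(n)$. The other
terms of $\tX_k-X_k^{(2)}$ are bounded by
$C(1+\max_j\|N_j\|+\max_j\|e_j\|)=\oP(n)$. Since $X_k$ is nonnegative, it
follows that
\begin{equation}\label{Gam}
\max_k\|\Gamma_{n,k+1}-\Gamma^n_k(k/n)\|\stoch0,\qquad
\max_k\|\Gamma_{n,k}\|=\OP(1).
\end{equation}
Treating the first few terms of the series by \eqref{Gam} and the oscillation
bound, and the rest by $\|K_j\|\le C\lambda^j$, we also get
\begin{equation}\label{Phi}
\frac1n\sum_k\Bigl\|\sum_{j=0}^{k-1}K_j\Gamma_{n,k-j}K_j^\top-\Phi^n_k(k/n)\Bigr\|
\stoch0 .
\end{equation}

By \eqref{deco}, $z_{n,k}=\bar z_{n,k}+\rho_{n,k}$, where
$\bar z_{n,k}:=\cS^n_k(k/n)+\phi_{n,k}$ and
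\begin{equation}\label{rem}
\rho_{n,k}:=n^{-1}P_2X_k^{(1)}+(n^{-1}P_2+n^{-1/2}P_1)X_k^{(0)}
-D_n^\dagger Q_k\mu .
\end{equation}
Orthogonality of martingale differences gives $\EE\|X_k^{(1)}\|^2=O(k)$ and
$\EE\|X_k^{(0)}\|^2=O(1)$. So $\EE\|\rho_{n,k}\|^2\le C(n^{-1}+\lambda^{2k})$,
and
\begin{equation}\label{remsmall}
\frac1n\sum_k\|\rho_{n,k}\|^2\stoch0,\qquad
\frac1n\sum_k\|\bar z_{n,k}\|^2=\OP(1).
\end{equation}
We may therefore replace $z_{n,k}$ by $\bar z_{n,k}$ in $G_n(t)$, by the
Cauchy--Schwarz inequality. We may do the same in $L_n(t)$ and $L'_n(t)$, by
Lenglart's inequality. Indeed, the predictable quadratic variation of
$n^{-1/2}\sum_kw_{n,k}\rho_{n,k-1}^\top$ tends to zero in probability by
\eqref{Gam} and \eqref{remsmall}.

\begin{Lem}\label{average}
Let $\psi_{n,k}$ be real and $\cF_k$-measurable. Suppose that
$\max_k|\psi_{n,k}|=\OP(1)$ and
$\max_{k\ge h}|\psi_{n,k}-\psi_{n,k-h}|\stoch0$. Then, uniformly in $t\le T$,
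\[
\frac1n\sum_{k<\nt}\psi_{n,k}\phi_{n,k}\stoch0,\qquad
\frac1n\sum_{k<\nt}\psi_{n,k}\Bigl(\phi_{n,k}\phi_{n,k}^\top
-\sum_{j=0}^{k-1}K_j\Gamma_{n,k-j}K_j^\top\Bigr)\stoch0 .
\]
\end{Lem}

\begin{proof}
Set $w_{n,k}$ and $\Gamma_{n,k}$ to zero for $k\le0$, and $\psi_{n,k}$ to zero
for $k<0$. Delete all terms containing some $K_j$ with $j\ge l$. This changes
the factor multiplying $\psi_{n,k}$ by $O(\lambda^l)$ in $L^1$, uniformly in $n$
and $k$. It is therefore enough to treat $n^{-1}\sum_k\psi_{n,k}\eta_{n,k}$,
where, for fixed $0\le i<j$, the variable $\eta_{n,k}$ is an entry of one of
\[
w_{n,k-i},\qquad w_{n,k-i}w_{n,k-j}^\top,\qquad
w_{n,k-i}w_{n,k-i}^\top-\Gamma_{n,k-i}.
\]
In each case $\{\eta_{n,k}\}$ is uniformly integrable, $\eta_{n,k}$ is
$\cF_{k-i}$-measurable, and $\EE(\eta_{n,k}\mid\cF_{k-i-1})=0$.

Replacing $\psi_{n,k}$ by $\psi_{n,k-h(i+1)}$ changes the averages by $\oP(1)$,
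uniformly in $t$. Truncating this factor at a large constant has no effect
outside an event of small probability. We are left with averages of a uniformly
integrable array of martingale differences. Such an array is the sum of a
bounded array of martingale differences and an array with arbitrarily small
$L^1$-norms. Doob's inequality for the first and Markov's inequality for the
second complete the proof.
\end{proof}

Let $\Xi_{n,k}$ be either $1$ or a fixed entry of $\Gamma_{n,k+1}$. Let
$\Xi^n_r(s)$ be $1$ or the same entry of $\Gamma^n_r(s)$, accordingly. By
\eqref{Gam} and \eqref{remsmall}, we may replace $\Xi_{n,k}$ by $\Xi^n_k(k/n)$
in the sum below. Apply Lemma \ref{average} with
$\psi_{n,k}=1_{\{k\equiv r\}}\Xi^n_r(k/n)$, and with this quantity multiplied by
a coordinate of $\cS^n_r(k/n)$. Then use \eqref{Phi}, and pass from sums to
integrals by the oscillation bound. We find that, uniformly in $t\le T$,
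\begin{equation}\label{key}
\frac1n\sum_{k<\nt,\ k\equiv r}\Xi_{n,k}
\begin{bmatrix}1&\bar z_{n,k}^\top\\ \bar z_{n,k}&\bar z_{n,k}\bar z_{n,k}^\top\end{bmatrix}
-\frac1h\int_0^t\Xi^n_r
\begin{bmatrix}1&(\cS^n_r)^\top\\ \cS^n_r&\cS^n_r(\cS^n_r)^\top+\Phi^n_r\end{bmatrix}
\dd s\stoch0 .
\end{equation}

We now apply Theorem \ref{step}. Let $\cU:=((\cM^r,\cE^r)_r,\cL,\cL')$. By
\eqref{SDE} and \eqref{L}, this process solves an equation
$\dd\cU_t=\gamma(t,\cU_t)\,\dd W_t$, where $\gamma$ is continuous and depends on
$\cU_t$ only through $(\cM^r_t,\cE^r_t)_r$. Pathwise uniqueness, and hence
uniqueness in law, holds for every initial value. This is so for \eqref{SDE},
and the other coordinates are stochastic integrals of processes already
determined. Let $U_{n,k}$ be the vector with components
\[
n^{-1/2}1_{\{k-1\equiv r\}}w_{n,k}\quad(r\in\ZZ_h),\qquad
n^{-1/2}w_{n,k}\bar z_{n,k-1}^\top ,
\]
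and put $\cU^n_t:=\sum_{k\le nt}U_{n,k}$.

Condition (i) of Theorem \ref{step} is exactly \eqref{key}, with $\Xi_{n,k}$
running over the entries of $\Gamma_{n,k+1}$. To check condition (ii), put
$g_{n,k}^2:=1+\|\bar z_{n,k}\|^2$, so that
$\|U_{n,k}\|=n^{-1/2}\|w_{n,k}\|g_{n,k-1}$. For every $l>0$, the sum in (ii) is
at most
\[
\frac{l^2}n\sum_k\EE\bigl(\|w_{n,k}\|^2 1_{\{\|w_{n,k}\|>\epsilon\sqrt n/l\}}
\mid\cF_{k-1}\bigr)
+\max_k\tr\Gamma_{n,k}\cdot\frac1n\sum_kg_{n,k}^2 1_{\{g_{n,k}>l\}} .
\]
For fixed $l$, the first term tends to zero in $L^1$ by uniform integrability.
On the event that $1+\|\cS^n_k(k/n)\|^2\le l^2/4$ for all $k$, we have
\[
g_{n,k}^2 1_{\{g_{n,k}>l\}}\le4\|\phi_{n,k}\|^2 1_{\{\|\phi_{n,k}\|>l/2\}} .
\]
So the second term tends to zero in probability as $l\to\infty$, uniformly in
$n$. This proves (ii).

The $U_{n,k}$ need not be square integrable. They become so when multiplied by
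the predictable indicators $1_{\{\|X_{k-1}\|\le n^2\}}$. With probability
tending to one, this changes none of them for $k\le nT$. Thus Theorem \ref{step}
gives $\cU^n\distr\cU$.

To include $\chi$, take $D\in\cF_l$ with $\PP(D)>0$, and delete the increments
with $k\le l$. This changes $\cU^n$ and the sums in (i) and (ii) by $\oP(1)$.
The integral in (i) also changes by $\oP(1)$, since $\gamma$ is continuous and
the $\cM^{n,r},\cE^{n,r}$ are stochastically bounded. Under $\PP(\cdot\mid D)$
the remaining increments are still martingale differences, with the same
conditional moments. So $\cU^n\distr\cU$ under $\PP(\cdot\mid D)$ as well. It
follows that $(\cU^n,\chi)\distr(\cU,\chi)$, with $\cU$ independent of $\chi$,
whenever $\chi$ is $\cF_l$-measurable. Approximation in probability extends this
to every $\cF_\infty$-measurable $\chi$.

Finally, by \eqref{key} with $\Xi_{n,k}=1$, the matrix $G_n(t)$ differs by
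$\oP(1)$ from the functional \eqref{G} evaluated at $\cU^n$. This functional is
continuous under locally uniform convergence, and $\cU$ has continuous paths.
The continuous mapping theorem completes the proof. \qed

\section{Proof of Theorem \ref{joint1}}\label{sec:joint1}

We repeat Section \ref{sec:joint} with $V_\ve$ replaced by $0$ and with
$w_{n,k}:=(n^{-1/2}N_k^\top,0)^\top$. By \eqref{Ncons}, the identity
$z_{n,k}=\bar z_{n,k}+\rho_{n,k}$ still holds with $\rho_{n,k}$ as in
\eqref{rem}. Lemma \ref{UI} and the proof of \eqref{Gam} use only
$\EE\|\ve_1\|<\infty$, which implies $\max_{j\le nT}\|e_j\|=o(n)$ almost surely.

The one step that needs a new argument is the first part of \eqref{remsmall}. As
in the proof of \eqref{Gam}, $\max_k\|X_k^{(1)}\|=\oP(n)$. The deterministic
terms of $\rho_{n,k}$ are handled as before. For the remaining term, Young's
convolution inequality gives
\[
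\frac1{n^2}\sum_{k\le nT}\Bigl\|\sum_{j=1}^kQ_{k-j}e_j\Bigr\|^2
\le\frac C{n^2}\sum_{j\le nT}\|e_j\|^2
\le C\,\frac{\max_{j\le nT}\|e_j\|}n\cdot\frac1n\sum_{j\le nT}\|e_j\|\to0
\quad\text{a.s.}
\]
Thus \eqref{remsmall} holds, and $(G_n,L_n)\distr(\cG_1,\cL_1)$.

It remains to show that $n^{-1}\sum_{k\le n}e_kz_{n,k-1}^\top\stoch0$. By
\eqref{rem}, $\EE\|z_{n,k}\|\le C$ for $k\le n$. Given $\epsilon>0$, write
$e_k=e'_k+e''_k$, where both parts are fixed centered functions of $\ve_k$, the
first is bounded, and $\EE\|e''_k\|\le\epsilon$. The contribution of $e'_k$ is a
martingale whose predictable quadratic variation is at most a constant times
$n^{-1}\tr G_n$, and this tends to zero in probability. The contribution of
$e''_k$ has $L^1$-norm at most $C\epsilon$, because $e''_k$ is independent of
$z_{n,k-1}$. As $\epsilon$ is arbitrary, the proof is complete. \qed

\appendix

\section{CLS estimators}

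\begin{Lem}\label{exist}
If \eqref{I} fails, then almost surely $\sum_{k<n}\tX_k\tX_k^\top$ is singular
for all $n$. If \eqref{I} holds, then $H$ is positive definite on $E_0^\perp$.
\end{Lem}

\begin{proof}
By \eqref{rec}, almost surely every $X_k$ lies in the subspace on the left of
\eqref{I}. This gives the first claim.

Let $y\in E_0^\perp$ satisfy $y^\top Hy=0$. Then $y\perp\tau_k$ for all $k$, so
$\langle y,\tX_k\rangle=0$ almost surely for all $k$. Taking $k=0$ shows that
$y\in\RR^d$. Taking expectations shows that $y\perp\sum_{j<k}A^jb$ for all $k$,
so $y\perp A^jb$ for all $j$. Since $A^jR_\xi$ and $A^jR_\ve$ lie in $E_0$,
condition \eqref{I} gives $y=0$.
\end{proof}

\begin{Lem}\label{posdef}
Almost surely, $\cG_t$ has range $E_0$ for all $t>0$.
\end{Lem}

\begin{proof}
Clearly the range lies in $E_0$. By monotonicity, it suffices to consider a
fixed $t$. For $s>0$, each $\cY^c_s$ is gamma distributed if $\sigma>0$, and
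equals $as$ if $\sigma=0$. So, almost surely, for almost every $s$ all
coordinates of $\Pi_r\cX_s$ are positive, and then $V(\Pi_r\cX_s)$ has range
$R_\xi$. Also, almost surely, the quadratic covariations of
$(\cM^r,\cE^r)_r$ on $[0,t]$ are the limits of the corresponding sums along a
fixed sequence of partitions. We argue pathwise on the intersection of these
events.

Let $y\in E_0$ satisfy $y^\top\cG_ty=0$, and put $y_i:=P_iy$. For all $r$ and
all $s\le t$,
\begin{gather}
\langle y_2,\Pi_r\cX_s\rangle+\langle y_1,\Pi_r\cB_s\rangle
+\langle y_0,p_r\rangle=0,\label{zero}\\
y^\top\Phi_r(s)y=0 .\label{zero2}
\end{gather}
From \eqref{zero2}, $y_1\perp Q_jR_\xi$ and $y_0\perp Q_jR_\ve$ for all $j$.
From \eqref{zero} at $s=0$, $y_0\perp p_r$ for all $r$. Hence $y_0=0$.

The quadratic variation of the left side of \eqref{zero} is zero. The
martingales $\cM^{r'},\cE^{r'}$, $r'\in\ZZ_h$, are mutually orthogonal, so
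\[
\int_0^ty_2^\top\Pi_{r-r'-1}V(\Pi_{r'}\cX_s)\Pi_{r-r'-1}^\top y_2\,\dd s=0,\qquad
y_1^\top\Pi_{r-r'-1}V_\ve\Pi_{r-r'-1}^\top y_1=0
\]
for all $r,r'$. Thus $y_2\perp\Pi_jR_\xi$ and $y_1\perp\Pi_jR_\ve$ for all $j$.
Hence $y_1=0$. Since $\cM^r$ takes values in $R_\xi$, equation \eqref{zero} now
reads $as\langle y_2,u\rangle=0$. So $y_2=0$ as well.
\end{proof}

\section{Estimations of moments}

\begin{Lem}\label{UI}
Assume $\EE\|\xi_{1,1,i}\|^2<\infty$ for all $i$, and $\EE\|\ve_1\|<\infty$.
Then the families $\{\|X_k\|/k:k\ge1\}$ and $\{\|N_k\|^2/k:k\ge1\}$ are
uniformly integrable.
\end{Lem}

\begin{proof}
We have $\|X_k\|\le C\langle v,X_k\rangle$ and
\[
\langle v,X_k\rangle=\sum_{j=1}^k\langle v,\ve_j\rangle
+\sum_{j=1}^k\langle v,N_j\rangle .
\]
Hence $\EE\|X_k\|=O(k)$, and $\EE\|N_k\|^2=\EE\tr V(X_{k-1})=O(k)$. After
division by $k$, the first sum is an average of identically distributed
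integrable variables, and the second is bounded in $L^2$. This proves the first
claim.

Fix $\epsilon>0$. By truncation, write each $\xi_{k,j,i}-\EE\xi_{1,1,i}$ as the
sum of a bounded centered vector and a centered vector with second moment at
most $\epsilon$. Let $N_k=N'_k+N''_k$ be the resulting decomposition. By
conditional independence of the summands,
\[
\EE(\|N'_k\|^4\mid\cF_{k-1})\le C_\epsilon\|X_{k-1}\|^2,\qquad
\EE(\|N''_k\|^2\mid\cF_{k-1})\le C\epsilon\|X_{k-1}\| .
\]
Let $\iota_k$ be the indicator of $\{\|X_{k-1}\|\le lk\}$. The vectors
$k^{-1/2}\iota_kN'_k$ are bounded in $L^4$, and
\[
k^{-1}\EE\|N_k-\iota_kN'_k\|^2
\le C\epsilon+Ck^{-1}\EE\bigl((1-\iota_k)\|X_{k-1}\|\bigr).
\]
By the first claim, the right side is uniformly small when $\epsilon$ is small
and $l$ is large. This proves the second claim.
\end{proof}

\section{Perturbation of a simple eigenvalue}

We need the following form of the standard first order expansion.

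\begin{Lem}\label{perturb}
Let $\omega$ be an algebraically simple eigenvalue of a square matrix $B$, with
$Bx=\omega x$, $y^\top B=\omega y^\top$ and $y^\top x=1$. There are
$\epsilon,C>0$ with the following property. Suppose that $B'x=\omega x$,
$y^\top B'=\omega y^\top$ and $\|B'-B\|+\|\Delta\|\le\epsilon$. Then the
eigenvalue $\ho$ of $B'+\Delta$ nearest to $\omega$ satisfies
\[
|\ho-\omega-y^\top\Delta x|\le C\|y^\top\Delta\|\,\|\Delta x\| .
\]
\end{Lem}

\begin{proof}
Simple eigenvalues and their eigenprojections depend continuously on the matrix.
So, for small $\epsilon$, the eigenvalue $\ho$ is close to $\omega$ and has an
eigenvector $x+\eta$ with $y^\top\eta=0$. Multiplying the eigenvalue equation by
$y^\top$ and by $P:=I-xy^\top$ gives
\[
\ho-\omega=y^\top\Delta(x+\eta),\qquad
(\ho I-P(B'+\Delta))\eta=P\Delta x .
\]
On $\ker y^\top$, the operator in the second equation is close to $\omega I-B$,
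which is invertible there. Hence $\|\eta\|\le C\|\Delta x\|$, and the first
equation gives the claim.
\end{proof}

\section{Convergence of random step processes}

The following result is due to Isp\'any and Pap \cite{IP}. We use it in the form
given in the last appendix of \cite{IKP}.

\begin{Thm}\label{step}
Let $\gamma:\RR_+\times\RR^l\to\RR^{l\times l'}$ be continuous. Suppose that the
equation $\dd\cU_t=\gamma(t,\cU_t)\,\dd W_t$, driven by a standard Wiener
process in $\RR^{l'}$, has uniqueness in law for each initial value, and let
$\cU$ be a solution starting from zero. For each $n$, let $(U_{n,k})_{k\ge1}$ be
square integrable $\RR^l$-valued martingale differences for a filtration
$(\cF_{n,k})_{k\ge0}$, and put $\cU^n_t:=\sum_{k\le nt}U_{n,k}$. Suppose that,
for all $T,\epsilon>0$,
\begin{enumerate}
\item[\rm(i)] $\displaystyle\sup_{t\le T}\Bigl\|\sum_{k\le nt}
\EE(U_{n,k}U_{n,k}^\top\mid\cF_{n,k-1})
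-\int_0^t\gamma(s,\cU^n_s)\gamma(s,\cU^n_s)^\top\dd s\Bigr\|\stoch0$;
\item[\rm(ii)] $\displaystyle\sum_{k\le nT}
\EE\bigl(\|U_{n,k}\|^2 1_{\{\|U_{n,k}\|>\epsilon\}}\mid\cF_{n,k-1}\bigr)\stoch0$.
\end{enumerate}
Then $\cU^n\distr\cU$ in the Skorokhod space.
\end{Thm}

\end{document}
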